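\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cW{{\mathcal W}}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
    \newtheorem{example}[theorem]{Example}
    \newtheorem{definition}[theorem]{Definition}
    \newtheorem{question}{Question}

\title{The Feder--Mihail property of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
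Kahn and Neiman conjectured that every increasing event has non-negative correlation with at least one coordinate in three settings: weighted random forests, weighted random independent sets of a matroid, and Rayleigh measures.
We disprove all three statements. The first two fail for the uniform forest of $K_{3,20}$.
We also determine where the conjecture is true. A class of matroids that is closed under minors, direct sums and $2$-sums satisfies it if and only if all its members are built from uniform matroids by these two sums.
The main tool is a limit of many parallel copies of a matroid.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
An increasing event can only profit from the presence of an element. This article is about whether such an event must make some element more likely, or at least not less likely.

We begin with graphs. Let $I$ be a uniformly chosen forest of a finite graph, that is, an acyclic set of edges of any size. Let $\cA$ be an \emph{increasing} event, that is, a family of edge sets closed under taking supersets.
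\begin{question}\label{Q:graphs}
Is there always an edge $e$ with $\Pr(I\in\cA,\,e\in I)\geq\Pr(I\in\cA)\cdot\Pr(e\in I)$?
\end{question}
For spanning trees the answer is yes, because all trees have the same size, so that the covariances sum to zero. Feder and Mihail \cite{FM92} used this to pass from the negative correlation of pairs of edges to the much stronger negative association.
For forests the negative correlation of pairs is a well-known conjecture \cite{Kah00,GW04}. It holds for series-parallel graphs \cite{SW08,Wag08}, and it was recently proved for all complete \cite{Gup26} and complete bipartite graphs \cite{CF26}. If Question~\ref{Q:graphs} had a positive answer, that conjecture would imply the negative association of forests.

The question makes sense for every measure on the subsets of a non-empty finite set $E$. We write $X_e$ for the indicator that the random set contains $e$, and $X=(X_e)_{e\in E}$.
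\begin{definition}\label{def:FM}
A probability measure on the subsets of $E$ has the \emph{Feder--Mihail property} if for every increasing event $\cA$ there is an element $e\in E$ with $\Cov(1_\cA,X_e)\geq 0$.
\end{definition}

Forests are the independent sets of a graphic matroid. Our reference for matroids is \cite{Oxl11}. For a matroid $M$ on $E$ and weights $w\in\RR_{>0}^E$, let $\mu_{M,w}$ be the probability measure on the independent sets with $\mu_{M,w}(I)$ proportional to $\prod_{e\in I}w_e$.
\begin{question}\label{Q:matroids}
For which classes of matroids do all measures $\mu_{M,w}$ have the Feder--Mihail property?
\end{question}

Pemantle \cite[Theorem 1.3]{Pem00} isolated the role of this property in the argument of Feder and Mihail, and Dubhashi, Jonasson and Ranjan \cite{DJR07} studied it under the name of positive influence. It holds for measures supported on sets of one size, and for product measures that are reweighted by a function of the size. Kahn and Neiman proved it for almost exchangeable measures in an external field \cite[Theorem 14]{KN10}.
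They conjectured \cite[Conjecture 15]{KN10} that it holds for
\begin{enumerate}[(a)]
\item Rayleigh measures,
\item weighted random forests, and
\item the measures $\mu_{M,w}$ of all matroids.
\end{enumerate}
Here a measure is \emph{Rayleigh} if $\Cov(X_i,X_j)\leq 0$ for all $i\neq j$ after every reweighting by a product $\prod_{e\in I}w_e$ of positive weights.
We are not aware of a proof or a counterexample for any of the three parts in the literature. We settle them as follows.

\begin{theorem}\label{thm:main}
All three parts of the conjecture of Kahn and Neiman are false. There is a simple planar graph whose uniform random forest is Rayleigh and does not have the Feder--Mihail property.
\end{theorem}

This is part of Theorem~\ref{thm:final}, which answers Question~\ref{Q:matroids} for every class that is closed under minors, direct sums and $2$-sums. There are exactly four obstructions. The only graphic one is $K_4$, so for graphs the largest class of this kind with the Feder--Mihail property consists of the series-parallel graphs.
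Our examples close the route to the negative association of forests that is described above. They do not decide whether forests are negatively correlated or negatively associated.

The method comes from Schr\"oter's work on the correlation constant of a field \cite{Sch18}; see also \cite{HSW22}. He keeps two elements of a matroid and replaces each of the others by many parallel copies. The different types of bases then grow at different rates, and the correlation converges to a simpler ratio that can be evaluated on a small matroid.
We take many parallel copies of a whole matroid along one of its elements. The independent sets that do not span this element become negligible, and the rescaled covariances converge to those of a conditional measure on a single copy; see Lemma~\ref{lem:convergence}. Many parallel paths also appear in the known examples of positive correlation in forests of a fixed size; see \cite{FM92,HSW22}.

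In Section~\ref{sec:directions} we introduce monotone directions and relate them to the Feder--Mihail property in Theorem~\ref{thm:relation}. We construct such directions for all sums of uniform matroids, and then prove the convergence lemma.
Section~\ref{sec:examples} contains the counterexamples and the classification. It begins with a direct negative answer to Question~\ref{Q:graphs}, which can be read on its own.

\section{Monotone directions and the Feder--Mihail property of a matroid}\label{sec:directions}
\noindent
A real function on the subsets of $E$ is \emph{increasing} if $I\subseteq J$ implies $f(I)\leq f(J)$. A function with this property on a subfamily extends to an increasing function on all subsets: at $J$ take the largest value on a subset of $J$, or the overall minimum if there is no such subset. So it suffices to define increasing functions on the support of the measure at hand.

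\begin{definition}\label{def:direction}
A non-zero vector $t\in\RR^E_{\geq0}$ is a \emph{monotone direction} of a probability measure on the subsets of $E$ if
\[
	\Cov(f,\,t\cdot X)\geq 0 \quad\text{for every increasing function } f \enspace .
\]
\end{definition}

For $\mu_{M,w}$ this covariance is the derivative at $s=0$ of the expectation of $f$ under the weights $w_e\exp(st_e)$.

\begin{example}\label{ex:uniform}
Fix positive weights on $[n]$, and let $\nu_k$ be the measure on the $k$-subsets that is proportional to the product of the weights. If $g$ is increasing, then its expectation under $\nu_k$ is non-decreasing in $k$. This classical fact goes back to Efron \cite{Efr65}; see also \cite[Section~2]{KN10}.
Two non-decreasing functions of the size of a set have non-negative covariance. Hence $(1,\dots,1)$ is a monotone direction of $\mu_{M,w}$ for each uniform matroid $M=U_{r,n}$ and all weights $w$.
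\end{example}

The measure of a direct sum is the product of the measures of the summands. Products are easy to handle.

\begin{proposition}\label{prop:product}
If $t_i$ is a monotone direction of $\mu_i$ for $1\leq i\leq n$, then $(t_1,\dots,t_n)$ is a monotone direction of $\mu_1\otimes\dots\otimes\mu_n$.
\end{proposition}
\begin{proof}
Let $I_i$ be the random set of the $i$th factor, and let $f$ be increasing. By independence $\EE[f\mid I_i]$ is an increasing function of $I_i$. Thus $\Cov(f,t_i\cdot X)=\Cov(\EE[f\mid I_i],t_i\cdot X)\geq0$. Now sum over $i$.
\end{proof}

The next theorem allows us to work with functions in place of events.

\begin{theorem}\label{thm:relation}
For a probability measure $\mu$ on the subsets of $E$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The measure $\mu$ has a monotone direction.
\item Every power $\mu^{\otimes N}$ with $N\geq1$ has the Feder--Mihail property.
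\item No increasing function $f$ satisfies $\Cov(f,X_e)<0$ for all $e\in E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). By Proposition~\ref{prop:product} every power has a monotone direction $t$. For an increasing event $\cA$ we have $\sum_e t_e\Cov(1_\cA,X_e)\geq0$, so one of the covariances is non-negative. This is (ii).

Assume that $f$ violates (iii). We show that (ii) fails. Replacing $f$ by $\lfloor Lf\rfloor$ for a large $L$ keeps all covariances negative. The function is not constant on the support of $\mu$. After subtracting a constant and dividing by a positive integer, its values on the support are non-negative integers that include $0$ and have greatest common divisor $1$. Let $\sigma^2>0$ be its variance.
For independent samples $I_1,\dots,I_N$ of $\mu$ put $s=\lceil N\cdot\EE f\rceil$ and $T=f(I_2)+\dots+f(I_N)$. The event $\cA=\{f(I_1)+T\geq s\}$ is increasing.
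By the local limit theorem for lattice distributions \cite[\S49]{GK54}, the quantity $\sqrt N\cdot\Pr(T=s-j)$ tends to $1/(\sigma\sqrt{2\pi})$ for every fixed integer $j$. Therefore
\[
	\Pr(\cA\mid I_1)=\Pr(T\geq s)+\sum_{j=1}^{f(I_1)}\Pr(T=s-j)
	=\Pr(T\geq s)+\frac{f(I_1)+o(1)}{\sigma\sqrt{2\pi N}} \enspace .
\]
For an element $e$ of the first factor we obtain $\sigma\sqrt{2\pi N}\cdot\Cov(1_\cA,X_e)\to\Cov(f,X_e)<0$. The event is symmetric in the factors, so $\mu^{\otimes N}$ does not have the Feder--Mihail property for large $N$.

Finally assume (iii). The vectors $(\Cov(f,X_e))_{e\in E}$ with $f$ increasing form a convex cone $K$ that misses the open negative orthant. Hence some $t\neq0$ satisfies $t\cdot x\geq t\cdot y$ for all $x\in K$ and all negative vectors $y$. Taking $x=0$ shows $t\geq0$, and letting $y\to0$ shows $t\cdot x\geq0$ on $K$. This is (i).
\end{proof}

Next we describe $2$-sums. A \emph{pointed matroid} $(M,p)$ is a matroid with an element $p$ that is neither a loop nor a coloop. An independent set $I$ of $M\setminus p$ is \emph{linking} if $I\cup\{p\}$ is dependent, and \emph{free} otherwise. Both kinds exist. Given weights on the elements other than $p$, put
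\[
	\omega\coloneqq\frac{\text{total weight of the linking sets}}{\text{total weight of the free sets}} \enspace .
\]
We write $\mu^1$ and $\mu^0$ for the measure $\mu_{M\setminus p,w}$ conditioned on the linking and the free sets, respectively. We use the same superscripts for expectations and covariances.

Let $N$ be a matroid on $[n]$ without loops and coloops. To \emph{substitute} $(M_i,p_i)$ for the element $i$ is to form the $2$-sum along $i$ and $p_i$. Substituting $U_{1,2}$ changes nothing. Suppose that we substitute for every element. By the description of the circuits of a $2$-sum \cite[Section~7.1]{Oxl11}, the independent sets of the result are the unions $I_1\cup\dots\cup I_n$ of independent sets of the matroids $M_i\setminus p_i$ whose \emph{state}
\[
	S\coloneqq\{\,i\in[n] \mid I_i \text{ is linking}\,\}
\]
is independent in $N$. The state is increasing in the sets $I_i$. Multiplying the weights gives the following rule, which we use throughout.
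\begin{equation}\label{eq:state}
\begin{gathered}
	\text{The state $S$ has the law $\mu_{N,(\omega_1,\dots,\omega_n)}$. Given $S$, the sets $I_i$ are independent}\\
	\text{random variables, with law $\mu_i^1$ for $i\in S$ and law $\mu_i^0$ for $i\notin S$.}
\end{gathered}
\end{equation}

We call a matroid a \emph{sum of uniform matroids} if it is built from uniform matroids by direct sums and $2$-sums. We need two structural facts.
First, a connected matroid is an iterated $2$-sum, along a tree, of circuits, cocircuits and $3$-connected matroids, each of which is isomorphic to one of its minors \cite[Section 8.3]{Oxl11}.
Second, a matroid is a sum of uniform matroids if and only if it has no minor isomorphic to
\begin{equation}\label{eq:four}
	M(K_4),\quad \cW^3,\quad Q_6 \quad\text{or}\quad P_6 \enspace ,
\end{equation}
and a $3$-connected matroid without these minors is uniform; see \cite[Section 12.2]{Oxl11} and \cite[Theorem 1.1]{GS17}. The four matroids are described in Section~\ref{sec:examples}.

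\begin{proposition}\label{prop:sums}
If $M$ is a non-empty sum of uniform matroids, then $\mu_{M,w}$ has a monotone direction for all weights $w$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:product} and Example~\ref{ex:uniform} we may assume that $M$ is connected and has at least two elements. Fix an element $p$. We prove two claims about $(M,p)$ by induction on the number of elements.
\begin{enumerate}[(A)]
\item Some vector $t$ is a monotone direction of both $\mu^0$ and $\mu^1$, and satisfies $\EE^1[t\cdot X]-\EE^0[t\cdot X]=1$.
\item Every increasing function $f$ satisfies $\EE^1f\geq\EE^0f$.
\end{enumerate}
For $M=U_{1,2}$ both measures are point masses, and the claims hold with $t=1$.

For larger $M$, root its tree of $2$-sums at the piece that contains $p$. This piece is a uniform matroid $U_{r,n+1}$ with $n\geq2$ and $1\leq r\leq n$. The matroid $M$ arises from it by substituting smaller connected sums of uniform matroids $(M_i,p_i)$ for the $n$ elements other than $p$. An independent set of $M\setminus p$ with state $S\subseteq[n]$ is linking if $|S|=r$ and free if $|S|<r$.
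Let $t_i$ be the vector given by (A) for $M_i$, and put $t=(t_1,\dots,t_n)$. By \eqref{eq:state} and the normalization in (A) there is a constant $C$ with
\[
	\EE[t\cdot X\mid S]=C+|S| \enspace .
\]
Let $f$ be increasing and put $g(S)=\EE[f\mid S]$. Applying (B) to one matroid $M_i$ at a time shows that $g$ is increasing. Given $|S|=k$, the state has the law $\nu_k$ of Example~\ref{ex:uniform} with the weights $\omega_i$. So $\EE[\,g(S)\mid |S|=k\,]$ is non-decreasing in $k$, and (B) follows for $M$.
For $j\in\{0,1\}$ we have
\[
	\Cov^j(f,t\cdot X)=\EE^j\bigl[\Cov(f,t\cdot X\mid S)\bigr]+\Cov^j\bigl(g(S),|S|\bigr) \enspace .
\]
The first term is non-negative by (A) for the matroids $M_i$ and Proposition~\ref{prop:product}. The second term vanishes for $j=1$, and it is non-negative for $j=0$ by Example~\ref{ex:uniform}. Moreover $\EE^1[t\cdot X]-\EE^0[t\cdot X]=r-\EE^0|S|\geq1$. Hence a positive multiple of $t$ satisfies (A).

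It remains to put the element $p$ back. Take $U_{2,3}$ with a new base point, substitute $(M,p)$ for its second element, and give its third element the weight $w_p$. If we identify this third element with $p$, then the free sets are exactly the independent sets of $M$. The step above, with $r=n=2$, gives a monotone direction of the measure on the free sets, which is $\mu_{M,w}$.
\end{proof}

We now come to the parallel copies. For a pointed matroid $(M,p)$ and $m\geq3$, let $M_m$ be the matroid obtained from $U_{1,m}$ by substituting a copy of $(M,p)$ for every element. All copies carry the same weights. An independent set of $M_m$ is linking in at most one copy.
Let $u$ be a non-negative increasing function on the linking sets of $(M,p)$. For an independent set $I=I_1\cup\dots\cup I_m$ of $M_m$ define
\[
	u_m(I)\coloneqq
	\begin{cases}
		u(I_j) & \text{if $I_j$ is linking,}\\
		0 & \text{if all of $I_1,\dots,I_m$ are free.}
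	\end{cases}
\]
This function is increasing, as $u\geq0$ and independent supersets of linking sets are linking.

\begin{lemma}\label{lem:convergence}
For each element $e$ of any of the copies,
\[
	\frac{1+m\omega}{\omega}\cdot\Cov(u_m,X_e)
	=\Cov^1(u,X_e)+\frac{\EE^1u\cdot(\EE^1X_e-\EE^0X_e)}{1+m\omega} \enspace .
\]
In particular, if $\mu^1$ has no monotone direction, then neither has $\mu_{M_m,w}$ for large $m$.
\end{lemma}
\begin{proof}
By \eqref{eq:state} a given copy is linking with probability $\pi=\omega/(1+m\omega)$, and
\begin{align*}
	\EE[u_mX_e]&=\pi\cdot\EE^1[uX_e]+(m-1)\pi\cdot\EE^1u\cdot\EE^0X_e \enspace ,\\
	\EE u_m&=m\pi\cdot\EE^1u \enspace ,\\
	\EE X_e&=\pi\cdot\EE^1X_e+(1-\pi)\cdot\EE^0X_e \enspace .
\end{align*}
Hence $\Cov(u_m,X_e)/\pi=\Cov^1(u,X_e)+(1-m\pi)\cdot\EE^1u\cdot(\EE^1X_e-\EE^0X_e)$. This is the formula, since $1-m\pi=1/(1+m\omega)$.

If $\mu^1$ has no monotone direction, then Theorem~\ref{thm:relation} provides an increasing function $u$ with $\Cov^1(u,X_e)<0$ for all $e$. Adding a constant makes it non-negative. For large $m$ all covariances $\Cov(u_m,X_e)$ are negative, which excludes a monotone direction.
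\end{proof}

\section{Examples of matroids without the Feder--Mihail property}\label{sec:examples}
\noindent
We start with an example that needs none of the theory above. It consists of many parallel copies of a star with three leaves.

\begin{example}\label{ex:K3m}
Consider the uniform forest $I$ of $K_{3,m}$, and call the $m$ vertices of the second side \emph{outer}. Let $\cA$ be the increasing event that some outer vertex has degree three. An outer vertex of degree at most one lies on no cycle. It has four possible sets of edges, of average size $\frac34$. Sorting the forests by their remaining outer vertices gives four types.
\begin{center}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\toprule
outer vertices of degree at least two & number of forests & average size\\
\midrule
none & $16\cdot4^{m-2}$ & $\frac{3m}{4}$\\
one of degree two & $12m\cdot4^{m-2}$ & $\frac{3m+5}{4}$\\
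one of degree three & $4m\cdot4^{m-2}$ & $\frac{3m+9}{4}$\\
two of degree two, with distinct neighborhoods & $3m(m-1)\cdot4^{m-2}$ & $\frac{3m+10}{4}$\\
\bottomrule
\end{tabular}
\medskip
\end{center}
With $D=3m^2+13m+16$ we get $\Pr(\cA)=4m/D$ and
\[
	\EE\bigl[\,|I|\bigm|\cA\,\bigr]-\EE|I|=\frac{16\cdot9+12m\cdot4-3m(m-1)}{4D}=\frac{3\,(48+17m-m^2)}{4D} \enspace .
\]
By symmetry all $3m$ edges have the same covariance with $\cA$. Therefore
\[
	\Cov(1_\cA,X_e)=\frac{48+17m-m^2}{(3m^2+13m+16)^2}
\]
for every edge $e$, and this is negative for all $m\geq20$.
\end{example}

For the classification we need the four matroids in \eqref{eq:four}. They are the simple matroids of rank three on $\{p,a,b,c,d,e\}$ with the following three-point lines.
\begin{align*}
	P_6&:\ pab, & Q_6&:\ pab,\ ace,\\
	\cW^3&:\ pab,\ ace,\ bde, & M(K_4)&:\ pab,\ ace,\ bde,\ pcd.
\end{align*}

\begin{lemma}\label{lem:four}
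Point any of these four matroids at $p$, and take the weights $w_a=w_b=2$ and $w_c=w_d=w_e=1$. Then $\mu^1$ has no monotone direction.
\end{lemma}
\begin{proof}
Suppose that $t$ is a monotone direction, and put $R=\EE^1[t\cdot X]$. For a linking set $I$, the set $I\cup\{p\}$ contains a unique circuit. We call this circuit, with $p$ removed, the \emph{link} of $I$. Two nested linking sets have the same link. So the indicator of a given link $\gamma$ and its negative are both increasing on the linking sets. Consequently
\begin{equation}\label{eq:link}
	\EE^1[\,t\cdot X\mid\text{the link is }\gamma\,]=R\qquad\text{for every link }\gamma \enspace .
\end{equation}
A link with three elements is a basis. For such a link \eqref{eq:link} says that $\sum_{i\in\gamma}t_i=R$.

In $P_6$, $Q_6$ and $\cW^3$ the sets $cde$, $acd$, $bcd$, $ade$ and $bce$ are links. Comparing the first with the other four gives $t_a=t_e$, $t_b=t_e$, $t_a=t_c$ and $t_b=t_d$. So all entries of $t$ are equal to $R/3$, and $R>0$. The set $ab$ is a link as well. Given this link, the random set has at most three elements, and exactly two with positive probability. This contradicts \eqref{eq:link}.

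In $M(K_4)$ the links are $ab$, $cd$, $ade$ and $bce$. Exchanging $a$ with $b$ and $c$ with $d$ preserves the matroid and the weights. Averaging $t$ with its image, we may assume that $t_a=t_b=x$, $t_c=t_d=y$ and $t_e=z$. The link $ade$ gives $R=x+y+z$.
The sets $abe$ and $cde$ are maximal linking sets, so their indicators are increasing. This gives $2x+z\geq R$ and $2y+z\geq R$, and hence $x=y$.
Given the link $ab$, the random set contains nothing else, or one of $c,d,e$, with relative weights $1,1,1,1$. Given the link $cd$, it contains nothing else, or one of $a,b,e$, with relative weights $1,2,2,1$. Thus \eqref{eq:link} reads
\[
	2x+\frac{2x+z}{4}=2x+z \qquad\text{and}\qquad 2x+\frac{4x+z}{6}=2x+z \enspace .
\]
So $2x=3z$ and $4x=5z$. This forces $t=0$, a contradiction.
\end{proof}

A second use of parallel copies removes the weights. Simulating weights by series and parallel extensions is standard. What we have to check is that the sign of every covariance survives.

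\begin{lemma}\label{lem:unweighted}
Suppose that $\mu_{N,w}$ does not have the Feder--Mihail property. Then the uniform measure on the independent sets of some simple series-parallel extension of $N$ does not have it either.
\end{lemma}
\begin{proof}
Let $\cA$ be an increasing event with $\Cov(1_\cA,X_i)<0$ for all $i$. The matroid $N$ has no loops or coloops, since these have non-negative covariance with every increasing event. By continuity we may assume that $w_i=k_i/(2^\ell-1)$ for integers $k_i\geq1$ and $\ell\geq2$.

Substitute for $i$ the cycle matroid of the graph that consists of the edge $p_i$ and $k_i$ internally disjoint paths of length $\ell$ between its ends. The result is a simple series-parallel extension of $N$. The $i$th piece has $(2^\ell-1)^{k_i}$ free sets and $k_i(2^\ell-1)^{k_i-1}$ linking sets. With unit weights we thus have $\omega_i=w_i$, and by \eqref{eq:state} the state $S$ has the law $\mu_{N,w}$.

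The event $\{S\in\cA\}$ is increasing. An edge $j$ of the $i$th piece satisfies $\EE^0X_j=\theta$, where $\theta=(2^{\ell-1}-1)/(2^\ell-1)<1$, and $\EE^1X_j=\theta+(1-\theta)/k_i$. Conditioning on $S$ gives
\[
	\Cov(1_{S\in\cA},X_j)=\frac{1-\theta}{k_i}\cdot\Cov(1_{S\in\cA},1_{i\in S})<0 \enspace . \qedhere
\]
\end{proof}

It remains to address the Rayleigh property. The class of matroids whose measures $\mu_{M,w}$ are Rayleigh is closed under direct sums, and under minors by letting weights tend to $0$ or $\infty$. Wagner proved that it is closed under $2$-sums \cite[Theorem 5.8(b)]{Wag08}. It is known to contain $M(K_4)$ \cite{SW08}, and we include the short verification.

Write the generating polynomial of the independent sets as $Z^{ij}+w_iZ_i^j+w_jZ_j^i+w_iw_jZ_{ij}$, where the four coefficients involve neither $w_i$ nor $w_j$. Then $\Cov(X_i,X_j)\leq0$ is equivalent to $Z_i^jZ_j^i-Z_{ij}Z^{ij}\geq0$. Up to symmetry $M(K_4)$ has the two pairs $\{p,e\}$ and $\{p,a\}$. Denoting each weight by the name of its element and putting $s=1+c+d+e$, we find
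\begin{align*}
	Z_p^eZ_e^p-Z_{pe}Z^{pe}&=(ad-bc)^2+ad\,(1+a+d)+bc\,(1+b+c) \enspace ,\\
	Z_p^aZ_a^p-Z_{pa}Z^{pa}&=b(1+b)s^2+de\,(2bs+1+d+e+de) \enspace .
\end{align*}
Both expressions are positive. We can now put everything together.

\begin{theorem}\label{thm:final}
Let $\cC$ be a class of matroids that is closed under isomorphism, minors, direct sums and $2$-sums. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every non-empty $M\in\cC$ the uniform measure on the independent sets has the Feder--Mihail property.
\item For every non-empty $M\in\cC$ and all $w$ the measure $\mu_{M,w}$ has the Feder--Mihail property.
\item For every non-empty $M\in\cC$ and all $w$ the measure $\mu_{M,w}$ has a monotone direction.
\item Every member of $\cC$ is a sum of uniform matroids.
\item The class $\cC$ contains none of $M(K_4)$, $\cW^3$, $Q_6$ and $P_6$.
\end{enumerate}
In particular, all weighted forests of series-parallel graphs have the Feder--Mihail property. On the other hand, there is a simple planar graph whose uniform forest is Rayleigh and does not have this property.
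\end{theorem}
\begin{proof}
The implication from (v) to (iv) is the structural fact stated with \eqref{eq:four}. Proposition~\ref{prop:sums} leads from (iv) to (iii), and Theorem~\ref{thm:relation} from (iii) to (ii). Statement (i) is a special case of (ii).

Suppose that (v) fails, and let $M\in\cC$ be one of the four matroids. It has $U_{1,3}$ and $U_{2,3}$ as minors. Taking $2$-sums shows that $\cC$ contains all matroids $U_{1,m}$ and all pieces used in Lemma~\ref{lem:unweighted}. It therefore contains every $M_m$.
By Lemmas~\ref{lem:four} and~\ref{lem:convergence}, the measure $\mu_{M_m,w}$ has no monotone direction for large $m$. By Theorem~\ref{thm:relation}, the measure of a direct sum of copies of $M_m$ does not have the Feder--Mihail property. Lemma~\ref{lem:unweighted} turns this direct sum into a simple matroid in $\cC$ that violates (i).

Cycle matroids of series-parallel graphs are sums of uniform matroids, so Proposition~\ref{prop:sums} and Theorem~\ref{thm:relation} apply to them. For the last statement carry out the construction above with $M=M(K_4)$. The resulting simple matroid is built from $M(K_4)$ by minors, direct sums and $2$-sums. These operations preserve both the Rayleigh property and the property of being the cycle matroid of a planar graph.
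\end{proof}

\end{document}
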